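\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hk}{{\mathcal H}_k}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Typical eigenfunctions with maximal $L^4$ norms]
{Compact surfaces whose typical eigenfunctions have maximal $L^4$ norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $L^2$-normalized eigenfunction of frequency $\la$ on a compact surface has
$L^4$ norm $O(\la^{1/8})$. Sogge and Zelditch improved this to $o(\la^{1/8})$
along a density one subsequence when the periodic geodesics have measure zero,
and they asked which surfaces have a positive density of eigenfunctions
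saturating the bound. The known examples have constant positive curvature, and
they depend on a special choice of basis in large eigenspaces. We show that
every compact surface without boundary carries a $C^\infty$ metric with this
property. Moreover, the lower density of the saturating eigenfunctions can be
made as close to one as we wish, in {\it every} orthonormal eigenbasis. On the
sphere the metric can be taken arbitrarily close to the round one.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to show that maximal $L^4$ growth can be the typical
behavior of eigenfunctions on a surface of any topological type.

Let $(M,g)$ be a compact Riemannian surface without boundary, of area $|M|$.
Let $\{e_j\}$ be an orthonormal basis of $L^2(M)$ with
$-\Delta_ge_j=\la_j^2e_j$, and recall Weyl's law
$$N(\la)=\#\{\la_j\le\la\}\sim |M|\la^2/4\pi .$$
Sogge \cite{So} proved that
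\begin{equation}\label{1.1}
\|e_j\|_{L^q(M)}\lesssim\la_j^{\frac12(\frac12-\frac1q)},\qquad 2\le q\le6,
\quad \la_j\ge1 .
\end{equation}
For $q=4$ the exponent is $1/8$. The highest weight spherical harmonics
saturate \eqref{1.1}. By \cite{SoKN}, any sequence that saturates it for $q=4$
must, like them, keep a fixed share of its mass in $\la^{-1/2}$ tubes about
geodesic segments.

Sogge and Zelditch \cite{SZ} showed that such concentration is usually rare.
If the periodic geodesics have measure zero, then
\begin{equation}\label{1.2}
\|e_j\|_{L^4(M)}=o(\la_j^{1/8})\quad\text{along a subsequence of density one.}
\end{equation}
They also found that the standard basis on the round sphere has $L^4$ norms of
at most logarithmic size on average. This led them to the following question.

\medskip
\noindent{\bf Problem} (\cite{SZ}). Which compact surfaces admit an orthonormal
eigenbasis in which a subsequence of positive density has $L^4$ norms of order
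$\la_j^{1/8}$?
\medskip

Bourgain, in an unpublished note, and Han \cite{Han1} showed that the round
sphere does. Recently Han \cite{Han2} constructed whole bases of spherical
harmonics with maximal growth. These constructions orthogonalize within
eigenspaces of dimension $2k+1$, and we know of no earlier example whose
curvature is not constant. One might therefore expect the property to be a
rigid one. Our main result says that for smooth metrics it is not.

For $c>0$, let
$${\mathcal D}_c(\{e_j\})=\liminf_{\la\to\infty}
\frac{\#\{\la_j\le\la:\ \|e_j\|_{L^4(M)}\ge c\la_j^{1/8}\}}{N(\la)} .$$

\begin{theorem}\label{thm1}
Let $M$ be a compact connected surface without boundary and let $\delta>0$.
There are a $C^\infty$ metric $g$ on $M$ and a constant $c>0$ so that every
orthonormal basis of eigenfunctions of $\Delta_g$ satisfies
$${\mathcal D}_c(\{e_j\})\ge1-\delta .$$
If $M=S^2$, then $g$ can be chosen in any $C^\infty$ neighborhood of the round
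metric.
\end{theorem}

For these metrics the fourth power Weyl sums of \cite{SZ} have the largest
possible order for all large $\la$, whatever the basis:
$$\frac1{N(\la)}\sum_{\la_j\le\la}\|e_j\|_{L^4(M)}^4\approx\la^{1/2}.$$
By H\"older's inequality and the cases $q=2,6$ of \eqref{1.1}, the
eigenfunctions counted in Theorem~\ref{thm1} saturate \eqref{1.1} for every
$2<q\le6$. As we explain in \S\ref{sec6}, the theorem is false for real
analytic metrics unless $M$ is the sphere or the projective plane.

We shall prove a more precise statement, in which the metric on a part of $M$
is left completely free. Let $g_0$ be the round metric on $S^2$.

\begin{theorem}\label{thm2}
Given $\delta>0$, there are a closed cap $D\subset S^2$ and a constant $c>0$ so
that every neighborhood of $0$ in $C^\infty(S^2)$ contains a real function $V$,
vanishing near $D$, with the following property. If a compact boundaryless
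surface $(M,g)$ has an open subset isometric to
$(S^2\setminus D,\,(1+V)g_0)$, then every orthonormal eigenbasis of $(M,g)$
satisfies
$${\mathcal D}_c(\{e_j\})\ge\frac{4\pi}{|M|}-\delta .$$
\end{theorem}

Theorem~\ref{thm1} follows. Any $M$ is obtained from $S^2$ by replacing $D$
with a suitable surface with boundary, and this piece can be given arbitrarily
small area. For $M=S^2$ we simply take $g=(1+V)g_0$.

Let us describe the construction. A small conformal perturbation splits the
space $\Hk$ of spherical harmonics of degree $k$. To first order, the new
eigenfunctions diagonalize the compression of the perturbation to $\Hk$; this
is the averaging method of Weinstein \cite{We}. For a fixed smooth perturbation
one expects them to spread along curves in the space of geodesics, and then
their $L^4$ norms are far from maximal. We need a single smooth metric that
confines them at the scale $k^{-1/2}$ for {\it all} large $k$. Three devices
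are used.

First, we line the equator with weak mirrors of length about $K^{-1/2}$, each
of which reflects only waves whose normal frequency lies in a prescribed
interval of $[K,2K]$. Since mirrors tuned to different frequencies do not
interfere, we can superpose them over a long range of $K$. The states attached
to one mirror have a substantial Gaussian beam component.

Second, smoothness forces us eventually to pass to much weaker mirrors, whose
effect would be swamped by the earlier ones. We therefore replace each family
of mirrors by a fine array of tiny bumps. At the frequencies for which it is
designed, the array acts like the mirrors. At much higher frequencies, most
beams miss it altogether.

Third, between these two ranges of frequencies we have no control of the array.
So we divide the equator into many arcs and stagger their schedules. At any
given frequency all but two of the arcs are working.

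To pass from approximate eigenfunctions to true ones we give the mirrors
independent random strengths, which separates the approximate eigenvalues. The
use of parameters for this purpose goes back to Wegner \cite{Weg} and, for the
Laplacian, to Hassell \cite{Ha} and Colin de Verdi\`ere \cite{CdV}. The last of
these papers produces true eigenfunctions concentrating on one elliptic closed
geodesic.

The metric is defined in \S\ref{sec2}. In \S\ref{sec3} we compute how the
mirrors act on spherical harmonics, and in \S\ref{sec4} we show that the
resulting states stay near two great circles. Theorem~\ref{thm2} is proved in
\S\ref{sec5}, and \S\ref{sec6} contains some further remarks.

\section{Construction of the metric}\label{sec2}

In this section we shall define $V$, apart from two sets of parameters which
will be chosen later.

Fix a large integer $R$ and put $\eta=1/R$. Constants may depend on $\eta$,
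except that $O(\eta)$ always means an absolute multiple of $\eta$. We use the
coordinates
$$x=(\cos y\cos\theta,\ \cos y\sin\theta,\ \sin y)$$
on $S^2$, and we let $D=\{y\ge\frac\pi2-\frac\eta{10}\}$ and
$D^*=\{y\ge\frac\pi2-\frac\eta5\}$. Unless otherwise indicated, norms and inner
products are those of $L^2(S^2,g_0)$.

Let $B=10^6$. For $j\ge j_0$, where $j_0$ is large depending on $\eta$, put
$$\La_j=2^{B^j},\qquad \La_j^+=\La_{j+R-1},\qquad H_j=\La_j^{1/100},\qquad
{\mathcal A}_j=\Bigl[\frac{\pi j}R,\frac{\pi(j+1)}R\Bigr]\subset\R/\pi\Z .$$
From now on the index $j$ denotes a {\it stage} of the construction. Stage $j$
occupies the arc ${\mathcal A}_j$ and serves the frequencies between $\La_j$
and $\La_j^+$. The same arc is used next by stage $j+R$, which starts at the
frequency $(\La_j^+)^B$.

\subsection*{The mirrors}
Let $K$ be a power of two with $\La_j\le K<\La_j^+$, and let
$n_K=R\lceil\sqrt K\,\rceil$. Cut ${\mathcal A}_j$ into intervals $I$ of length
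$\pi/n_K$, and cut $[K,2K]$ into $H_j$ equal intervals $J$. We call each pair
$\alpha=(I,J)$ a {\it cell} of stage $j$, and write $K=K_\alpha$.

Fix three smooth functions with values in $[0,1]$:
\begin{itemize}
\item $w\in C_0^\infty((0,1))$, equal to one on $[\eta,1-\eta]$;
\item $\chi\in C_0^\infty((\eta,1-\eta))$, equal to one on $[2\eta,1-2\eta]$;
\item an even $\zeta\in C_0^\infty((-1,1))$, equal to one near $0$.
\end{itemize}
Put $b(s)=(1+s)w(s)$. Using increasing affine maps, we transplant $w$ and
$\chi$ to $\pi$-periodic functions $w_I,\chi_I$ supported in $I$, and $b$ to a
function $b_J$ supported in $J$. Let
$$\phi_J(y)=\frac1\pi\int_0^\infty b_J(\xi/2)\cos(\xi y)\,d\xi .$$
Then
\begin{equation}\label{2.1}
\int_\R\phi_J(y)e^{i\xi y}dy=b_J(|\xi|/2),\qquad
|\phi_J^{(a)}(y)|\le C_{a,N}K^a|J|(1+|J||y|)^{-N}.
\end{equation}
We define
$$W_\alpha=\zeta(\La_j^{1/2}y)\,\phi_J(y)\,w_I(\theta),\qquad
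W_j=\sum_{\alpha\text{ of stage }j}t_\alpha K_\alpha^3\,W_\alpha .$$
The numbers $t_\alpha\in[1,2]$ will be chosen in \S\ref{sec5}. Until then, all
estimates are uniform in them. Note that $\|W_j\|_{C^1}\le(\La_j^+)^6$.

\subsection*{The arrays}
Let $d_j=2\pi(\La_j^+)^{-20}$ and $\rho_j=d_j^3$. Let ${\mathcal Z}_j$ be the
set of points $(\theta,y)\in d_j\Z^2$, with $\theta$ taken modulo $2\pi$, for
which $\theta\in{\mathcal A}_j$ modulo $\pi$ and $|y|\le\La_j^{-1/2}$. Let
$\Omega_j$ be the union of the coordinate discs of radius $\rho_j$ about these
points. There are at most $(\La_j^+)^{40}$ such discs. Take $\psi\ge0$ smooth,
supported in the unit disc and of integral one, and set
$$V_j=\e_j\,d_j^2\sum_{z\in{\mathcal Z}_j}W_j(z)\,\rho_j^{-2}
\psi\Bigl(\frac{\cdot-z}{\rho_j}\Bigr),\qquad
\e_j=(\La_j^+)^{-\nu_j},\qquad V=\sum_{j\ge j_0}V_j .$$
Here $\nu_j\ge200$ is a nondecreasing sequence tending to infinity, which will
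be chosen in \S\ref{sec4}.

Since $\|V_j\|_{C^a}\le C_a(\La_j^+)^{100(a+1)-\nu_j}$, the function $V$ is
smooth. It lies in any prescribed neighborhood of $0$ once $\nu_{j_0}$ is large
enough. We may assume that $|V|\le\eta$, and we also have
\begin{equation}\label{2.2}
\|V_j\|_\infty\le(\La_j^+)^{-\nu_j/2}\le(\La_j^+)^{-100},\qquad
\sum_{i>j}\|V_i\|_\infty\le\e_j(\La_j^+)^{-100}.
\end{equation}
Comparing an integral with its Riemann sum gives
\begin{equation}\label{2.3}
\Bigl|\int_{S^2}(V_j-\e_jW_j)F\,\Bigr|\le C\e_j(\La_j^+)^{-14}
\|F\|_{C^1(\{|y|\le1\})} .
\end{equation}

\subsection*{Admissible cells}
Let $k$ be a large integer and put
$$\kappa=k(k+1),\qquad p_m=\bigl((k+\tfrac12)^2-m^2\bigr)^{1/2},\qquad
{\mathcal M}=\{m\in\R:\ \eta k\le|m|\le(1-\eta)k\}.$$
Let ${\mathcal M}^*$ be the larger set obtained by replacing $\eta$ by
$\eta/2$. On ${\mathcal M}^*$ we have $p_m\approx k$ and $|dp_m/dm|\approx1$.

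Suppose that $\alpha=(I,J)$ is a cell with
$J\subset\{p_m:m\in{\mathcal M}\}$. Let $m_\alpha>0$ be the number for which
$p_{m_\alpha}$ is the center of $J$. Let $\pm x_\alpha$ be the two points of
the equator given by the center of $I$. Finally, let $\Gamma_\alpha$ be the
union of the two great circles through $\pm x_\alpha$ which meet the equator at
the angle $\arccos(m_\alpha/\sqrt\kappa)$.

We say that a cell $\alpha$ of stage $j$ is {\it admissible} for $k$ if
\begin{enumerate}
\item[(i)] $k\le\La_j^+$ and $J\subset\{p_m:m\in{\mathcal M}\}$;
\item[(ii)] $I$ is at distance at least $\eta^2$ from the endpoints of
${\mathcal A}_j$;
\item[(iii)] $\dist(\Gamma_\alpha,\Omega_i)\ge H_j^{-1/20}$ for
$i=j-R,\ j-2R,\dots$.
\end{enumerate}
This notion does not involve $t_\alpha$ or $\nu_j$. Condition (i) implies that
$K_\alpha\approx k$ and $\La_j\le k\le\La_j^+$. The circles in $\Gamma_\alpha$
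are uniformly transversal to the equator and miss the poles, while all the
$\Omega_i$ lie in the thin strip $|y|\le2\La_{j_0}^{-1/2}$. So if $j_0$ is
large, (ii) and (iii) give
\begin{equation}\label{2.4}
\dist\Bigl(\Gamma_\alpha,\ D^*\cup\bigcup_{i<j}\Omega_i\Bigr)\ge H_j^{-1/20}.
\end{equation}

For an admissible $\alpha$, let ${\mathcal N}_\alpha$ be the set of integers
$m\equiv0$ or $1\pmod{2n_K}$ for which $p_m$ lies in the part of $J$
corresponding to $[\eta,1-\eta]$.

\begin{lemma}\label{lem2.1}
For all large $k$,
$$\sum_{\alpha\ \mathrm{admissible}}\#{\mathcal N}_\alpha\ge(1-O(\eta))\,2k .$$
\end{lemma}

\begin{proof}
Give $(\R/\pi\Z)\times[-k,k]$ the measure $\pi^{-1}d\theta\,dm$, of total mass
$2k$. To a cell satisfying (i) we attach the set $I\times\{m:p_m\in J\}$. These
sets have disjoint interiors. Since $dp_m/d|m|$ is nearly constant on each of
them, $\#{\mathcal N}_\alpha$ is at least $1-O(\eta)$ times the measure of the
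set attached to $\alpha$.

Choose $l$ so that $\La_l<k\le\La_{l+1}$. The stages $l-R+2\le j\le l-1$
satisfy $\La_j\le k^{1/B}$ and $k\le\La_j^+$, and they occupy $R-2$ different
arcs. Hence their cells satisfying (i) and (ii) cover all but a proportion
$O(\eta)$ of the total mass.

It remains to estimate the loss due to (iii). Fix $J$, so that the inclination
of the circles is fixed. By transversality, the intervals $I$ for which
$\Gamma_\alpha$ comes within $H_j^{-1/20}$ of a given disc of $\Omega_i$ have
total length at most $C(\rho_i+H_j^{-1/20})$. For $i\le j-R$ we have
$\La_i^+\le\La_j^{1/B}$. So the length lost in ${\mathcal A}_j$ is at most
$$C\sum_{j_0\le i\le j-R}(\La_i^+)^{40}\bigl(\rho_i+H_j^{-1/20}\bigr)
\le C\La_{j_0}^{-20}+C\La_j^{40/B-1/2000}.$$
This is at most $\eta^2$ if $j_0$ is large.
\end{proof}

In the next two sections $\alpha=(I,J)$ is a cell of stage $j$ which is
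admissible for $k$, and we write $K=K_\alpha$ and $H=H_j$. Thus
$H\le k^{1/100}$. We call a quantity {\it negligible} if it is $O(k^{-N})$ for
every $N$, uniformly in $k$ and $\alpha$. Because $\La_j^+$ is a fixed power of
$\La_j$, we could equally well use $\La_j$, $\La_j^+$ or $H$ here in place of
$k$. For the same reason, a sum of negligible quantities over all the cells of
stage $j$ is negligible.

\section{Mirrors and spherical harmonics}\label{sec3}

In this section we shall find approximate eigenvectors of $\Pi_kW_j\Pi_k$,
where $\Pi_k$ is the orthogonal projection onto $\Hk$.

We use the orthonormal basis $Y_m=(2\pi)^{-1/2}P_m(y)e^{im\theta}$, $|m|\le k$,
of $\Hk$. The signs are fixed by requiring that $P_m(0)>0$ if $k-m$ is even,
and $P_m'(0)>0$ if $k-m$ is odd. We identify $\sum u_mY_m$ isometrically with
the function $(2\pi)^{-1/2}\sum u_me^{im\theta}$ on the circle, and we refer to
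the indices $m$ as its frequencies.

Let $L=(L_1,L_2,L_3)=-ix\times\nabla$ be the angular momentum operators. Then
$L_3=D_\theta=-i\partial_\theta$ and
$L_\pm=L_1\pm iL_2=e^{\pm i\theta}(\mp\partial_y+i\tan y\,\partial_\theta)$.
With our signs, the usual ladder relations read
\begin{equation}\label{3.1}
L_\pm Y_m=\pm(-1)^{k-m}p_{m\pm1/2}\,Y_{m\pm1},
\end{equation}
as one checks by looking at the Cauchy data on the equator.

Put $f_m=\sqrt{\cos y}\,P_m$ and $a_m=((2k+1)/\pi p_m)^{1/2}$. Let $f_m^0$ be
$a_m\cos(p_my)$ if $k-m$ is even and $a_m\sin(p_my)$ if $k-m$ is odd. We claim
that for some $y_0=y_0(\eta)>0$,
\begin{equation}\label{3.2}
|f_m(y)|\le C,\quad |f_m(y)-f_m^0(y)|\le C(k^{-2}+k|y|^3),
\qquad m\in{\mathcal M}^*,\ |y|\le y_0 .
\end{equation}
Indeed, if $k-m$ is even, the classical formula for Legendre functions at the
origin and Stirling's formula give
$$f_m(0)^2=\frac{2k+1}2\,\frac{(k+m-1)!!\,(k-m-1)!!}{(k+m)!!\,(k-m)!!}
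=a_m^2(1+O(k^{-2})).$$
If $k-m$ is odd, then \eqref{3.1} gives
$$f_m'(0)^2=p_{m+1/2}\,p_{m-1/2}\,f_{m+1}(0)f_{m-1}(0)
=p_m^2a_m^2(1+O(k^{-2})).$$
Moreover $f_m''+Qf_m=0$, where $Q=(k+\frac12)^2-(m^2-\frac14)/\cos^2y$. For
$|y|\le y_0$ we have $Q\approx k^2$ and $Q'=O(k^2)$. Gronwall's inequality for
$f_m^2+(f_m')^2/Q$ now gives the first bound in \eqref{3.2}. The second follows
from Duhamel's formula, since $Q-p_m^2=O(1+k^2y^2)$.

\subsection*{A model for one mirror}
Let
$$\beta(m,m')=\tfrac12\,a_ma_{m'}\,b_J\Bigl(\frac{p_m+p_{m'}}2\Bigr)
\zeta\Bigl(\frac{H(m-m')}k\Bigr),$$
and define a self-adjoint operator $T_\alpha$ on $\Hk$ by
$$\langle T_\alpha Y_m,Y_{m'}\rangle=(-1)^{k-m}\,\hat w_I(m'-m)\,\beta(m,m'),
\qquad \hat w_I(d)=\frac1{2\pi}\int_0^{2\pi}w_Ie^{-id\theta}d\theta .$$
Note that $\hat w_I(d)=0$ for odd $d$, and that $\hat w_I(d)$ is negligible for
$|d|\ge K^{3/4}$.

The function $\beta$ is smooth in the real variables $m,m'$. It is supported
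within $Ck/H$ of the two points $\pm(m_\alpha,m_\alpha)$, and its derivatives
of order $a$ are $O((H/k)^a)$. So $T_\alpha$ preserves both the sign and the
parity of the frequencies. Write
$\beta(m,m')=\iint\check\beta(s,s')e^{i(sm+s'm')}ds\,ds'$. Then
$\|\check\beta\|_{L^1}\le C$, the region $|s|+|s'|\ge k^{-3/4}$ makes a
negligible contribution to this norm, and on each parity class
\begin{equation}\label{3.3}
T_\alpha=\pm\iint\check\beta(s,s')\,e^{is'D_\theta}\,w_I\,e^{isD_\theta}\,
ds\,ds' .
\end{equation}
Recall that $|I|\approx k^{-1/2}$. It follows from \eqref{3.3} that
$\|T_\alpha\|\le C$, and that $T_{\alpha'}T_\alpha$ is negligible if
$\alpha'=(I',J)$ with $I'\ne I$.

Let ${\mathcal V}_\alpha$ be an orthonormal basis of eigenvectors,
$T_\alpha v=\sigma_vv$, for the part of the spectrum where
$|\sigma_v|\ge1/10$. We choose it so that the frequencies of each $v$ have one
sign and one parity. Let $P_\alpha$ be the orthogonal projection of $L^2(S^2)$
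onto its span. The squared Hilbert--Schmidt norm of $T_\alpha$ is $O(|I||J|)$,
and so
\begin{equation}\label{3.4}
\sum_{\alpha\ \mathrm{admissible}}\#{\mathcal V}_\alpha\le Ck .
\end{equation}
Since $v=\sigma_v^{-1}T_\alpha v$, the frequencies of $v$ lie within $Ck/H$ of
$m_\alpha$ or of $-m_\alpha$. Furthermore, the coefficient $v_m$ is negligible
unless $p_m$ lies in $J$ at a distance at least $c|J|$ from its endpoints.

For $v\in{\mathcal V}_\alpha$ we put
$$\tilde v=\sigma_v^{-1}\,\Pi_k(W_\alpha v).$$
The following lemma says that $\tilde v$ is an approximate eigenvector for the
whole family of mirrors. The relative error is $O(k^{-1.95})$, which is much
less than the mean spacing $1/k$ of the eigenvalues.

\begin{lemma}\label{lem3.1}
If $v\in{\mathcal V}_\alpha$, then
$$\|\tilde v-v\|\le Ck^{-2}H^3,\qquad
\|\Pi_k(W_j\tilde v)-t_\alpha K^3\sigma_v\tilde v\|\le CkH^5 .$$
Moreover, $\Pi_kW_{\alpha'}\Pi_k$ is negligible for every cell $\alpha'$ of
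stage $j$ with $K_{\alpha'}\ge2k$.
\end{lemma}

\begin{proof}
Fix one of the intervals $J'\subset[K',2K']$ of stage $j$. Let
$\omega=\sum_{I'}c_{I'}w_{I'}$, where $|c_{I'}|\le2$ and $I'$ runs over the
intervals belonging to $K'$, and let
$X=\zeta(\La_j^{1/2}y)\phi_{J'}(y)\omega(\theta)$. Then
\begin{equation}\label{3.5}
\langle XY_m,Y_{m'}\rangle=\hat\omega(m'-m)
\int\zeta(\La_j^{1/2}y)\,\phi_{J'}\,f_mf_{m'}\,dy .
\end{equation}
By \eqref{2.1} and the bound $|J'|\ge\La_j^{0.99}$, the function
$(1-\zeta(\La_j^{1/2}y))\phi_{J'}$ has negligible $L^1$ norm. The product
$f_mf_{m'}=P_mP_{m'}\cos y$ is a trigonometric polynomial of degree at most
$2k+1$. So by \eqref{2.1}, the expression \eqref{3.5} is negligible if
$K'\ge2k$. This proves the last assertion.

Suppose now that $K'<2k$. Since $\hat\omega(d)$ is negligible for
$|d|\ge(K')^{3/4}$, only the entries with $m,m'\in{\mathcal M}^*$ matter when
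we apply $\Pi_kX$ to $v$ or to $\tilde v$. On these frequencies, \eqref{3.5} is
the matrix of
$$\int\zeta(\La_j^{1/2}y)\,\phi_{J'}(y)\ F(y)\,\omega\,F(y)\,dy,$$
where $F(y)$ is the diagonal matrix with entries $f_m(y)$ and $\omega$ acts by
multiplication. By \eqref{2.1} and \eqref{3.2}, this operator has norm $O(1)$.
If we replace $f_m$ by $f_m^0$, we change it in norm by at most
\begin{equation}\label{3.6}
C\int|\phi_{J'}(y)|\,(k^{-2}+k|y|^3)\,dy\le CkH^3(K')^{-3}.
\end{equation}
After this replacement, \eqref{2.1} shows that up to negligible errors the
entries are
$$\tfrac12\,a_ma_{m'}\,\hat\omega(m'-m)\Bigl[(-1)^{k-m}\,
b_{J'}\Bigl(\frac{p_m+p_{m'}}2\Bigr)
+b_{J'}\Bigl(\frac{|p_m-p_{m'}|}2\Bigr)\Bigr].$$
The second term in the brackets vanishes unless $|m-m'|\ge cK'$, so its
contribution is negligible. When the first term is applied to $v$, we may
assume that $|m-m'|\le Ck^{3/4}$ and hence that $(p_m+p_{m'})/2$ lies in the
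interior of $J$. The result is therefore negligible unless $J'=J$. If $J'=J$,
then up to negligible errors it equals
$$\sum_{I'}c_{I'}T_{(I',J)}v=c_I\sigma_vv .$$

Taking $X=W_\alpha$, we obtain the first estimate of the lemma. Next, multiply
\eqref{3.6} by $(K')^3$ and sum over the $O(H\log k)=O(H^2)$ intervals $J'$
with $K'<2k$. This gives
$$\Pi_k(W_jv)=t_\alpha K^3\sigma_vv+O(kH^5).$$
Finally, $\Pi_kW_j\Pi_k$ has norm $O(k^3H)$ on the frequencies in question, so
the first estimate allows us to replace $v$ by $\tilde v$.
\end{proof}

\subsection*{Wave packets}
For $m\in{\mathcal N}_\alpha$, let $u_{\alpha,m}\in\Hk$ be obtained from the
function
$$(2|I|)^{-1/2}\chi_I(\theta)\,e^{im\theta}$$
by discarding its frequencies outside ${\mathcal M}^*$. The discarded part is
negligible. Put $\hbar=Hk^{-1/2}$ and $E_m=(-1)^{k-m}\beta(m,m)$.

\begin{lemma}\label{lem3.2}
The following hold for large $k$.
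\begin{enumerate}
\item[(a)] $\|u_{\alpha,m}\|^2\ge1-O(\eta)$, and
$\sum_{m\in{\mathcal N}_\alpha}|\langle z,u_{\alpha,m}\rangle|^2\le\|z\|^2$
for all $z\in\Hk$.
\item[(b)] $\|(T_\alpha-E_m)u_{\alpha,m}\|\le C\hbar$ and
$\|(1-P_\alpha)u_{\alpha,m}\|\le C\hbar$.
\item[(c)] Any interval of length $\hbar$ contains $E_m$ for at most $C$ values
of $m\in{\mathcal N}_\alpha$.
\item[(d)] If we rotate about the $x_3$-axis so that $x_\alpha=(1,0,0)$, then
$$\|L_1u_{\alpha,m}\|+\|(L_3-m)u_{\alpha,m}\|\le Ck^{1/2}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $(2|I|)^{-1/2}e^{im\theta}$ with $m\equiv0,1\pmod{2n_K}$ are
orthonormal on $I\cup(I+\pi)$. This gives (a).

Write $u=u_{\alpha,m}$. Clearly $\|(D_\theta-m)u\|\le Ck^{1/2}$. Since $w_I=1$
on a $c|I|$-neighborhood of the support of $\chi_I$, formula \eqref{3.3} shows
that $T_\alpha u=(-1)^{k-m}\beta(D_\theta,D_\theta)u$ up to a negligible error.
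The Lipschitz constant of $\beta$ is $O(H/k)$, and so we get the first bound in
(b). The second follows from it, because
$$|E_m|=\frac{2k+1}{2\pi}\,\frac{b_J(p_m)}{p_m}\ge\frac1\pi .$$

On the relevant part of $J$ we have $b_J'=1/|J|\approx H/k$. Hence, among the
$m\in{\mathcal N}_\alpha$ of a given sign and parity, $E_m$ is monotone and
consecutive values differ by at least $cn_KH/k\ge c\hbar$. This is (c).

By \eqref{3.1} and the bound for $(D_\theta-m)u$, the element
$L_1u=\frac12(L_++L_-)u$ corresponds to $\pm ip_m\sin\theta\cdot u$, up to an
error of norm $O(k^{1/2})$. As $\sin\theta=O(k^{-1/2})$ on the support of
$\chi_I$, we obtain (d).
\end{proof}

\section{Concentration near great circles}\label{sec4}

In this section we shall prove two things. A function which correlates with a
wave packet has a large $L^4$ norm, and the states $\tilde v$ do not see the
earlier stages. Both follow from one identity for the angular momentum.

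Rotate so that $x_\alpha=(1,0,0)$. Let $h=\kappa^{-1/2}$ and $\ell_i=hL_i$.
Given $\mu\in(-1,1)$, put
$$Z_1=\ell_1,\qquad Z_2=\ell_3-\mu,\qquad
Z_3=\ell_1^2+\ell_2^2+\ell_3^2-1=-h^2\Delta_{g_0}-1,$$
$$\Theta_\mu(x)=(1-\mu^2)x_2^2-\mu^2x_3^2 .$$
The polynomial $\Theta_\mu$ is a product of two linear forms of norm one. Its
zero set $\Gamma(\mu)$ consists of the two great circles through
$\pm x_\alpha$ of inclination $\arccos|\mu|$.

Consider the algebra of operators generated by the $x_i$, the $\ell_i$ and the
scalars $h$ and $\mu$. Every commutator in it is $h$ times another element.
Modulo $h,Z_1,Z_2,Z_3$ we have $\ell_2^2=1-\mu^2$. Since $x\cdot L=0$, we also
have $x_2\ell_2=-\mu x_3$. Squaring the last relation shows that
\begin{equation}\label{4.1}
\Theta_\mu=Q_1Z_1+Q_2Z_2+Q_3Z_3+hQ_0,
\end{equation}
where $Q_3=-x_2^2$ and $Q_0,Q_1,Q_2$ are elements of the algebra of order at
most one.

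\begin{lemma}\label{lem4.1}
Given $c_1>0$ there is a $c_2>0$ so that the following holds. If $\|F\|\le2$
and $|\langle F,u_{\alpha,m}\rangle|\ge c_1$ for some
$m\in{\mathcal N}_\alpha$, then $\|F\|_{L^4(S^2)}\ge c_2k^{1/8}$.
\end{lemma}

\begin{proof}
Let $u=u_{\alpha,m}$ and $\mu=hm$. The $\ell_i$ preserve $\Hk$ and have norm at
most one on it. So \eqref{4.1} and Lemma~\ref{lem3.2}(d) give
$\|\Theta_\mu u\|\le Ck^{-1/2}$.

By \eqref{3.2} we have $\int_{|y|\le r}|u|^2\le Cr$ for $r\le y_0$. Fix $r$ so
small that the strip $|y|\le r$ contributes at most $c_1/2$ to
$\langle F,u\rangle$. The two circles meet only on the equator, so outside this
strip $|\Theta_\mu|\ge c\dist(\cdot,\Gamma(\mu))$. By H\"older's inequality,
$$\|u\|_{L^{4/3}(|y|>r)}\le\|(1+k^{1/2}|\Theta_\mu|)u\|\
\|(1+k^{1/2}|\Theta_\mu|)^{-1}\|_{L^4(|y|>r)}\le Ck^{-1/8}.$$
Therefore $c_1/2\le Ck^{-1/8}\|F\|_{L^4}$.
\end{proof}

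Let $G_k=(-\Delta_{g_0}-\kappa)^{-1}(1-\Pi_k)$ be the reduced resolvent. Write
$\|\cdot\|_{(n)}$ for the Sobolev norm of order $n$, and put $s=H^{1/100}$.

\begin{lemma}\label{lem4.2}
Let $H^{-1}\le r\le CH^{-1/4}$. Suppose that $f\in C^\infty(S^2)$ is supported
within distance $r$ of $\pm x_\alpha$, and that for some fixed $C_0$,
\begin{equation}\label{4.2}
\|Z_2^bf\|_{(n)}\le C_{b,n}\,k^{C_0}(sk)^n\,r^b,\qquad b,n\ge0 .
\end{equation}
Then $\Pi_kf$, $G_kf$ and all their derivatives are negligible on the set where
$\dist(x,\Gamma(\mu))\ge r^{1/4}$.
\end{lemma}

\begin{proof}
The vector field $L_1$ vanishes at $\pm x_\alpha$, so its coefficients are
$O(r)$ on the support of $f$. Hence \eqref{4.2} yields
\begin{equation}\label{4.3}
\|Z_1^aZ_2^bf\|_{(n)}\le C_{a,b,n}\,k^{C_0}(sk)^n(sr)^{a+b}.
\end{equation}
Let $U$ be $\Pi_kf$ or $G_kf$. Both $\Pi_k$ and $G_k$ commute with rotations
and are contractions of each Sobolev space. So $U$ also satisfies \eqref{4.3}.

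Raise \eqref{4.1} to the $N$th power and move the factors $Z_i$ to the right.
Assign the weight one to each $Z_i$ and the weight two to $h$. Commuting two
factors never lowers the weight or raises the order. We obtain
$$\Theta_\mu^N=\sum_{a+b+2l\ge N}h^l\,Q_{a,b,l}\,Z_1^aZ_2^b+Q'Z_3,$$
where the sum is finite, and $Q_{a,b,l}$ and $Q'$ are elements of the algebra
of order at most $2N$. Since $h\le r^2$, the bound \eqref{4.3} for $U$ and
Sobolev's inequality give
$$\|\Theta_\mu^NU-Q'Z_3U\|_{C^n}\le C_{n,N}\,k^{C_0}(sk)^{n+2}(s^3r)^N .$$
On the set in the lemma we have $|\Theta_\mu|\ge cr^{1/2}$, and also
$s^3r^{1/2}\le CH^{-1/20}$. As $N$ is arbitrary and $Q'$ is a differential
operator, we conclude that $U$ and its derivatives are negligible on this set,
provided that the same is true of $Z_3U$.

For $U=\Pi_kf$ we have $Z_3U=0$. For $U=G_kf$ we have $Z_3U=h^2(f-\Pi_kf)$.
Here $f$ vanishes on the set in question, and $\Pi_kf$ has just been dealt
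with.
\end{proof}

We apply this lemma twice. Let $v\in{\mathcal V}_\alpha$, and take
$\mu=\pm hm_\alpha$ according to the sign of its frequencies. Then
$\Gamma(\mu)=\Gamma_\alpha$ and $\|Z_2^bv\|_{(n)}\le C_{b,n}k^nH^{-b}$.

First let $f=W_\alpha v$. It is supported within $C\La_j^{-1/2}\le H^{-1}$ of
$\pm x_\alpha$. Each application of $hD_\theta$ to $W_\alpha$ gains a factor
$k^{-1/2}$, so by Leibniz's rule \eqref{4.2} holds with $r=H^{-1}$. We conclude
that $\tilde v$ and its derivatives are negligible at distance $\ge H^{-1/4}$
from $\Gamma_\alpha$. Moreover $\tilde v$ itself satisfies \eqref{4.2} with
$r=H^{-1}$.

Next, let $W_j^\flat$ be the part of $W_j$ coming from the cells with
$K_{\alpha'}\le sk$. It is supported in $|y|\le\La_j^{-1/2}$, and it satisfies
$$|\partial^a(hD_\theta)^bW_j^\flat|\le C_{a,b}(sk)^{4+|a|}H^{-b}.$$
Put
$$f_v=\zeta\bigl(C_1^{-1}H^{1/4}\sin\theta\bigr)\,W_j^\flat\,\tilde v .$$
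If the constant $C_1$ is large, then by transversality the cutoff equals one at
every point of the strip within $H^{-1/4}$ of $\Gamma_\alpha$. Thus
\begin{equation}\label{4.4}
\|f_v-W_j^\flat\tilde v\|\ \text{ and }\ \|\Pi_k(f_v-W_j\tilde v)\|
\ \text{ are negligible},\qquad \|f_v\|\le Ck^5 ,
\end{equation}
where we have also used the last assertion of Lemma~\ref{lem3.1}. The function
$f_v$ satisfies the hypotheses of Lemma~\ref{lem4.2} with $r=CH^{-1/4}$. So
$G_kf_v$ and its derivatives are negligible at distance $\ge CH^{-1/16}$ from
$\Gamma_\alpha$.

By \eqref{2.4}, it follows that both $U=\tilde v$ and $U=G_kf_v$ are
negligible, together with their gradients, on $D^*\cup\bigcup_{i<j}\Omega_i$.
Nothing in this statement or in its proof involves the sequence $\nu_j$. We may
therefore choose $\nu_j$, with $\nu_{j_0}$ as large as we like, tending to
infinity so slowly that for all large $j$
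\begin{equation}\label{4.5}
|U|+|\nabla U|\le\e_j(\La_j^+)^{-100}\quad\text{on }\
D^*\cup\bigcup_{i<j}\Omega_i .
\end{equation}
This holds for all $k$, all cells $\alpha$ of stage $j$ admissible for $k$, all
$v\in{\mathcal V}_\alpha$ and all choices of the $t_{\alpha'}$. We now fix such
a sequence. Combining \eqref{4.5} with \eqref{2.2}, we get
\begin{equation}\label{4.6}
\|(V-V_j)U\|\le\e_jk^{-90},\qquad\|VU\|\le k^{-90}.
\end{equation}

\section{$L^4$ norms of typical eigenfunctions}\label{sec5}

In this section we shall prove Theorem~\ref{thm2}. We begin by choosing the
$t_\alpha$.

Let ${\mathcal V}(k)$ be the disjoint union of the ${\mathcal V}_\alpha$ over
the cells admissible for $k$. If $v\in{\mathcal V}_\alpha$ and $\alpha$ is of
stage $j$, put
$$\tau_v=\e_j\,t_\alpha K_\alpha^3\,\sigma_v,\qquad\text{so that}\quad
|\tau_v|\approx\e_jk^3 .$$
Call $v$ {\it resonant} if $|\tau_v/\tau_{v'}-1|\le3k^{-1.1}$ for some
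$v'\in{\mathcal V}(k)$ belonging to a different cell. Let $r_k$ be the number
of resonant $v\in{\mathcal V}(k)$.

Take the $t_\alpha$ to be independent and uniformly distributed in $[1,2]$. The
ratio $\tau_v/\tau_{v'}$ is a deterministic multiple of $t_\alpha/t_{\alpha'}$,
so each pair satisfies the inequality with probability $O(k^{-1.1})$. By
\eqref{3.4}, the expectation of $r_k$ is $O(k^{0.9})$. Hence
$\sum r_k/k^2<\infty$ almost surely. We fix a choice of the $t_\alpha$ for
which this holds. By Kronecker's lemma,
\begin{equation}\label{5.1}
\sum_{k\le\la}r_k=o(\la^2).
\end{equation}
The function $V$ is now completely determined.

Let $(M,g)$ be as in Theorem~\ref{thm2}, and fix an orthonormal eigenbasis. Let
${\mathcal C}_k$ be the set of its elements $e$ whose eigenvalue $\la^2$
satisfies $|\la^2-\kappa|\le k^{-10}$. These sets are pairwise disjoint. For
$e\in{\mathcal C}_k$ put
$$\tau(e)=\kappa/\la^2-1 .$$
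Fix a smooth $0\le\chi_D\le1$ on $S^2$ which vanishes near $D$ and equals one
outside $D^*$, and regard $e^\flat=\chi_De$ as a function on $S^2$. Then
$\|e^\flat\|^2\le1+O(\eta)$, and
\begin{equation}\label{5.2}
-\Delta_{g_0}e=\la^2(1+V)e\quad\text{on }S^2\setminus D .
\end{equation}
In what follows $k$ is large, and how large may depend on $(M,g)$.

\begin{lemma}\label{lem5.1}
If $z$ belongs to the range of $P_\alpha$ for an admissible $\alpha$, then
\begin{equation}\label{5.3}
\sum_{e\in{\mathcal C}_k}|\langle e^\flat,z\rangle|^2=(1+o(1))\,\|z\|^2,
\end{equation}
uniformly in $z$ and $\alpha$. If $e\in{\mathcal C}_k$ and
$v\in{\mathcal V}(k)$, then
\begin{equation}\label{5.4}
|\langle e^\flat,v\rangle|=O(k^{-0.85})\quad\text{unless}\quad
|\tau(e)-\tau_v|\le k^{-1.1}|\tau_v| .
\end{equation}
\end{lemma}

\begin{proof}
For any $F\in L^2(S^2)$, the number $\langle e^\flat,F\rangle$ is the inner
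product in $L^2(M)$ of $e$ with $\chi_DF/(1+V)$. In particular, the sum of
$|\langle e^\flat,F\rangle|^2$ over the whole basis is at most $2\|F\|^2$.

Let $z=\sum c_vv$ have norm one, and put $\tilde z=\sum c_v\tilde v$. By
Lemma~\ref{lem3.1} and \eqref{3.4} we have $\|\tilde z-z\|\le k^{-1}$. So it is
enough to prove \eqref{5.3} with $\tilde z$ in place of $z$. By \eqref{4.5} and
\eqref{4.6}, the function $\chi_D\tilde z/(1+V)$ differs from $\chi_D\tilde z$
by $O(k^{-80})$ in $L^2(M)$, and
$$\|\chi_D\tilde z\|_{L^2(M)}=1+o(1),\qquad
\|(\Delta_g+\kappa)\chi_D\tilde z\|_{L^2(M)}=O(k^{-80}).$$
The spectral theorem now gives \eqref{5.3}.

To prove \eqref{5.4}, let $v$ belong to the cell $\alpha$ of stage $j$, and let
$U$ be $\tilde v$ or $G_kf_v$. We integrate \eqref{5.2} against
$\chi_D\overline U$. Using \eqref{4.5} for the terms where derivatives fall on
$\chi_D$, and then \eqref{4.6}, we find that
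\begin{equation}\label{5.5}
\langle e^\flat,(-\Delta_{g_0}-\kappa)U\rangle
=(\la^2-\kappa)\langle e^\flat,U\rangle+\la^2\langle e^\flat,V_jU\rangle
+O(\e_j).
\end{equation}
Take $U=G_kf_v$ first. Since $\|U\|\le Ck^5$, the right side is $O(1)$, and so
\begin{equation}\label{5.6}
\langle e^\flat,f_v\rangle=\langle e^\flat,\Pi_kf_v\rangle+O(1).
\end{equation}
Next take $U=\tilde v$. The left side of \eqref{5.5} vanishes, and we get
\begin{equation}\label{5.7}
\tau(e)\langle e^\flat,\tilde v\rangle
=\langle e^\flat,V_j\tilde v\rangle+O(\e_j).
\end{equation}

By elliptic regularity and Sobolev's inequality, the product
$e\,\overline{\tilde v}$ has $C^n$ norm $O(k^{n+2})$ in the strip $|y|\le1$. So
\eqref{2.3} allows us to replace $V_j$ by $\e_jW_j$ in \eqref{5.7}. We may then
replace $W_j$ by $W_j^\flat$. Indeed, if $J'\subset[K',2K']$, then $\phi_{J'}$
is the $n$th derivative of a function of $L^1$ norm $O((K')^{-n})$. Integrating
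by parts $n$ times in $y$, we see that the cells with $K'>sk$ contribute
$O((\La_j^+)^{7}s^{-n})$ to $\langle e^\flat,W_j\tilde v\rangle$. This is
$O(1)$ for a suitable fixed $n$.

Using \eqref{4.4}, \eqref{5.6} and then Lemma~\ref{lem3.1}, we arrive at
$$\tau(e)\langle e^\flat,\tilde v\rangle
=\e_j\langle e^\flat,\Pi_k(W_j\tilde v)\rangle+O(\e_j)
=\tau_v\langle e^\flat,\tilde v\rangle+O(\e_jkH^5).$$
The error is $O(|\tau_v|k^{-1.95})$, and $\|\tilde v-v\|\le k^{-1}$. This gives
\eqref{5.4}.
\end{proof}

We can now count the eigenfunctions with large $L^4$ norms. For
$e\in{\mathcal C}_k$, set
$$S(e)=\sum_{\alpha\ \mathrm{admissible}}\ \sum_{m\in{\mathcal N}_\alpha}
|\langle P_\alpha e^\flat,u_{\alpha,m}\rangle|^2 .$$
By \eqref{5.3}, parts (a) and (b) of Lemma~\ref{lem3.2}, and
Lemma~\ref{lem2.1},
\begin{equation}\label{5.8}
\sum_{e\in{\mathcal C}_k}S(e)
=(1+o(1))\sum_{\alpha,m}\|P_\alpha u_{\alpha,m}\|^2\ge(1-O(\eta))\,2k .
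\end{equation}

Let us say that $v\in{\mathcal V}(k)$ {\it matches} $e$ if
$|\tau(e)-\tau_v|\le k^{-1.1}|\tau_v|$. By \eqref{5.4} and \eqref{3.4},
\begin{equation}\label{5.9}
\sum_{v\text{ not matching }e}|\langle e^\flat,v\rangle|^2=O(k^{-0.7}).
\end{equation}
Also, by Lemma~\ref{lem3.2}(a),
$S(e)\le\sum_{v\in{\mathcal V}(k)}|\langle e^\flat,v\rangle|^2$. We divide
${\mathcal C}_k$ into three classes.

The first class consists of the $e$ with $S(e)\le\eta$. These contribute at
most $\eta\,\#{\mathcal C}_k$ to \eqref{5.8}.

The second consists of the remaining $e$ which are matched by vectors from two
different cells. Every vector matching such an $e$ is resonant. So by
\eqref{5.3} and \eqref{5.9}, this class contributes at most
$2r_k+\eta\,\#{\mathcal C}_k$.

The third class, ${\mathcal C}_k^*$, consists of the $e$ with $S(e)>\eta$ for
which all the matching vectors belong to a single cell $\alpha$. For these,
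\eqref{5.9} gives $S(e)\le\|e^\flat\|^2+o(1)\le1+O(\eta)$. Consequently
\begin{equation}\label{5.10}
(1+O(\eta))\,\#{\mathcal C}_k^*
\ge(1-O(\eta))\,2k-2r_k-2\eta\,\#{\mathcal C}_k .
\end{equation}

We claim that there is a $c>0$, depending only on $\eta$, so that
\begin{equation}\label{5.11}
\|e\|_{L^4(M)}\ge c\la^{1/8},\qquad e\in{\mathcal C}_k^* .
\end{equation}
Let $z$ be the projection of $e^\flat$ onto the span of the vectors matching
$e$. By \eqref{5.9} we have $\|P_\alpha e^\flat-z\|=o(1)$, and hence
$$\sum_{m\in{\mathcal N}_\alpha}|\langle z,u_{\alpha,m}\rangle|^2\ge\eta/2 .$$
The eigenvalues $\sigma_v$ of the matching vectors lie within $Ck^{-1.1}$ of a
single number $\sigma$. Therefore $\|(T_\alpha-\sigma)z\|\le\hbar$. Since
$T_\alpha$ is self-adjoint, Lemma~\ref{lem3.2}(b) yields
$$|\sigma-E_m|\,|\langle z,u_{\alpha,m}\rangle|\le C\hbar .$$
By Lemma~\ref{lem3.2}(c), the terms with $|\sigma-E_m|\ge A\hbar$ add up to at
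most $C/A$ in the sum above, and there are at most $CA$ other terms. Fix $A$ so
that $C/A\le\eta/4$. Then $|\langle z,u_{\alpha,m}\rangle|\ge2c_1$ for some
$m$, where $c_1>0$ depends only on $\eta$. Using Lemma~\ref{lem3.2}(b) once
more, we get
$$\langle e^\flat,u_{\alpha,m}\rangle
=\langle P_\alpha e^\flat,u_{\alpha,m}\rangle+O(\hbar)
=\langle z,u_{\alpha,m}\rangle+o(1).$$
So $|\langle e^\flat,u_{\alpha,m}\rangle|\ge c_1$, and \eqref{5.11} follows
from Lemma~\ref{lem4.1}.

Finally we sum \eqref{5.10} over the large $k\le\la-1$. Since the
${\mathcal C}_k$ are disjoint, \eqref{5.1} and \eqref{5.11} show that at least
$$(1-O(\eta))\,\la^2-O(\eta)\,N(\la)-o(\la^2)$$
elements of the basis have frequency at most $\la$ and satisfy the inequality
in \eqref{5.11}. We have $N(\la)\sim|M|\la^2/4\pi$ and $|M|\ge2\pi$. Hence
${\mathcal D}_c\ge4\pi/|M|-O(\eta)$. Taking $\eta$ small enough in terms of
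$\delta$ completes the proof of Theorem~\ref{thm2}. \qed

\section{Further remarks}\label{sec6}

\subsection*{Periodic geodesics and multiplicities}
By \eqref{1.2}, our metrics must have a set of periodic geodesics of positive
measure. These are the great circles which miss $D$ and all the discs, and such
circles exist in abundance because the radii of the discs have a small sum.
Apart from this, Theorem~\ref{thm2} leaves much freedom. The metric on the
piece replacing $D$ enters only through its area, and the proof makes no use of
multiple eigenvalues of $\Delta_g$.

\subsection*{Real analytic metrics}
For a real analytic metric on a connected surface, either the periodic
geodesics have measure zero or all geodesics are closed (see \cite{SV}). The
second alternative occurs only on $S^2$ and on the projective plane (see
\cite{Be}). On any other surface, therefore, \eqref{1.2} holds for every
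analytic metric and every eigenbasis. Together with Theorem~\ref{thm1}, this
settles which topological types can occur in the Problem of Sogge and Zelditch.
All of them occur for smooth metrics, and only these two for analytic ones.

We have not classified the individual metrics. In particular, we do not know
whether an analytic metric on $S^2$ whose curvature is not constant can have a
positive density of eigenfunctions saturating \eqref{1.1}. Nor do we know
whether Theorem~\ref{thm1} holds with $\delta=0$.

\end{document}
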